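\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\sO{{\mathscr O}}
\def\sF{{\mathscr F}}
\def\sL{{\mathscr L}}
\def\sP{{\mathscr P}}
\def\sW{{\mathscr W}}
\def\ord{\operatorname{ord}}
\def\eps{\varepsilon}

\title{The optimal modulus in the congruences for higher Hasse--Witt matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vlasenko's higher Hasse--Witt matrices of a Laurent polynomial satisfy congruences modulo $p^s$ for every Frobenius endomorphism $\sigma$ of the coefficient ring. For every reflexive Newton polytope and every prime $p$ we construct a canonical $\sigma$ for which they hold modulo $p^{2s}$. For large $p$ we prove that no $\sigma$ does better, and we determine all polytopes for which the exponent can be doubled. For projective hypersurfaces of higher degree we recover the modulus $p^{2s}$ by lifting the polynomial to a matrix.
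\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Delta\subset\R^n$, $n\ge1$, be an $n$-dimensional lattice polytope whose interior $\Delta^\circ$ contains a lattice point. After a translation we take this point to be $0$. Put
\[
A=\Delta\cap\Z^n,\qquad J=\Delta^\circ\cap\Z^n,\qquad J_2=2\Delta^\circ\cap\Z^n,\qquad g=\#J,\qquad g_2=\#J_2 .
\]
We write $[x^w]$ for the coefficient of $x^w$. To $f=\sum_{j\in A}a_jx^j$ and a prime $p$ one attaches the $g\times g$ matrices
\[
(\beta_m)_{u,v\in J}=[x^{mv-u}]\,f^{m-1},\qquad \alpha_s=\beta_{p^s}.
\]
Let $\sigma$ be a Frobenius endomorphism of the coefficient ring, meaning a lift of the $p$th power map, and let $f^\sigma=\sum\sigma(a_j)x^j$. Vlasenko \cite[Theorem 1]{V} proved that if $\alpha_1$ is invertible modulo $p$, then
\begin{equation}\label{V}
\alpha_{s+1}\,\sigma(\alpha_s)^{-1}\equiv\alpha_s\,\sigma(\alpha_{s-1})^{-1}\pmod{p^s}.
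\end{equation}
Denote the limit of these quotients by $F_\sigma$. Beukers and Vlasenko \cite[\S5]{BV1} extended \eqref{V}, for odd $p$, to
\begin{equation}\label{BV}
\beta_{mp^s}\equiv F_\sigma\,\sigma(\beta_{mp^{s-1}})\pmod{p^s},\qquad m,s\ge1.
\end{equation}
We ask how far the modulus can be raised by a good choice of $\sigma$.

One always has $A\subset J+A\subset J_2$. We say that $\Delta$ is \emph{of Calabi--Yau type} if $J_2=A$. This forces $g=1$. Every reflexive polytope is of Calabi--Yau type, since it is defined by inequalities $\ell\le1$ with integral linear forms $\ell$. We also need a matrix indexed by $I=(\{1\}\times J)\cup(\{2\}\times J_2)$ and two determinants:
\[
B_{(k,u),(l,v)}=(pl-1)^{k-1}\,[x^{pv-u}]\,f^{pl-k},\qquad h_1=\det\alpha_1,\qquad h_2=p^{-g_2}\det B .
\]
Let the $a_j$ be independent variables. We will see that $h_1,h_2\in\Z[a]$. Write $R_\Delta$ for the $p$-adic completion of $\Z[a][1/(h_1h_2)]$.

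\begin{theorem}\label{T1}
Let $\Delta$ be of Calabi--Yau type and let $p$ be any prime. Then $h_1h_2\not\equiv0\pmod p$, and there is a unique pair consisting of a Frobenius endomorphism $\sigma_c$ of $R_\Delta$ and an element $F\in R_\Delta$ such that
\begin{equation}\label{main}
[x^{pw}]f^{pm-1}\equiv F\cdot\sigma_c\bigl([x^w]f^{m-1}\bigr)\pmod{p^{2s}}
\end{equation}
for all $s\ge1$ and all $(m,w)\in p^{s-1}(\Z_{>0}\times\Z^n)$. In particular, for $\sigma=\sigma_c$ the congruences \eqref{V} and \eqref{BV} hold modulo $p^{2s}$. One has $\sigma_c(a_j)\equiv\alpha_1^{-1}[x^{pj}]f^{2p-1}\pmod{p^2}$.
\end{theorem}

The doubling of the exponent can be seen in one variable. For $f=(1+x)(1+q/x)/(1-q)^2$, Euler's transformation of the hypergeometric series gives
\[
\beta_m=(1-q)\sum_{k\ge0}\binom{m+k-1}{k}^2q^k .
\]
With $\sigma(q)=q^p$ one has $F_\sigma=(1-q)/(1-q^p)$, and for instance at $p=3$
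\[
\beta_3-F_\sigma=\frac{9\,(q+q^3)}{(1-q)^4(1+q+q^2)} .
\]
If the factor $(1-q)^{-2}$ is removed from $f$, only the modulus $p^s$ survives. So the question concerns the polynomial and not merely its hypersurface of zeroes.

\medskip

Our second result shows that neither the exponent nor the class of polytopes in Theorem~\ref{T1} can be enlarged. Let $\sO$ be the $p$-adic completion of the local ring $\Z[a]_{(p)}$. Every Frobenius endomorphism of $\Z[a]$, or of a nonzero completed localization of it, extends to $\sO$. By Lemma~\ref{generic} below, $h_1$ is a unit in $\sO$. The exact exponent in \eqref{V} is
\[
\kappa_\sigma(s)=\ord_p\bigl(\alpha_{s+1}\sigma(\alpha_s)^{-1}-\alpha_s\sigma(\alpha_{s-1})^{-1}\bigr)\ge s .
\]
Replacing $\Z^n$ by the lattice generated by $A$ does not change the $\beta_m$, so the first assumption below is no restriction.

\begin{theorem}\label{T2}
Suppose that $A$ generates $\Z^n$. There is a number $p_0(\Delta)$ such that the following holds for all $p\ge p_0(\Delta)$ and all Frobenius endomorphisms $\sigma$ of $\sO$.
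\begin{itemize}
\item[(i)] Let $\Delta$ be of Calabi--Yau type. If $f^\sigma(x)=f^{\sigma_c}(\tau_1x_1,\dots,\tau_nx_n)$ with $\tau_i\in1+p\sO$, then $\kappa_\sigma(s)=2s$ for all $s\ge1$. Otherwise there is a constant $c$ such that $\kappa_\sigma(s)=s+c$ for infinitely many $s$.
\item[(ii)] Let $\Delta$ not be of Calabi--Yau type. Then $\beta_{mp}\not\equiv F_\sigma\,\sigma(\beta_m)\pmod{p^2}$ for some $m$. If moreover $h_2\not\equiv0\pmod p$, then $\kappa_\sigma(s)=s$ for infinitely many $s$.
\end{itemize}
\end{theorem}

Thus for large $p$ \emph{the congruence \eqref{BV} holds modulo $p^{2s}$ for some $\sigma$ if and only if $\Delta$ is of Calabi--Yau type}. The condition $h_2\not\equiv0$ holds for all $p$ when $\Delta$ has a regular unimodular triangulation, as do all polygons and the Newton simplices of projective hypersurfaces. For arbitrary $\Delta$ it holds for all $p$ congruent to $1$ modulo a suitable integer (Remark~\ref{star}). We do not treat small primes in Theorem~\ref{T2}, and we do not remove this condition from its last sentence.

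\medskip

The third result gets around the obstruction in Theorem~\ref{T2}(ii) by allowing matrix coefficients. It also improves on $p^s$ without any assumption on $h_2$. For a $g\times g$ matrix $\mathbf f$ of Laurent polynomials supported in $\Delta$, put
\[
\alpha_s(\mathbf f)_{u,v}=\sum_{u'\in J}[x^{p^sv-u'}]\,\bigl(\mathbf f^{\,p^s-1}\bigr)_{u,u'} .
\]
For $\mathbf f=f\cdot\mathrm{Id}$ this is $\alpha_s$.

\begin{theorem}\label{T3}
Suppose that $J_2=J+A$. Let $\Bbbk$ be a perfect field of odd characteristic $p$, and let $\sigma$ be the Frobenius of $W(\Bbbk)$. Let $\bar f$ be a Laurent polynomial over $\Bbbk$, supported in $\Delta$, with $h_1(\bar f)\ne0$. Then $\bar f\cdot\mathrm{Id}$ has a lift $\mathbf f$ over $W(\Bbbk)$, supported in $\Delta$, such that the matrices $\alpha_s(\mathbf f)$ satisfy \eqref{V} modulo $p^{s+\lceil s/r\rceil}$. Here $r=1$ if $h_2(\bar f)\neq0$, and $r=g_2+1$ otherwise.
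\end{theorem}

The condition $J_2=J+A$ holds for hypersurfaces of every degree $d\ge n+1$ in $\mathbb P^n$. It also holds for polytopes of Calabi--Yau type, and then $\mathbf f$ is just a Laurent polynomial lifting $\bar f$.

\medskip

Let us compare these theorems with earlier work. The limit $F_\sigma$ was identified with the Frobenius of the unit-root crystal in \cite{HLYY,BV1}. Varchenko \cite{Var} generalized \eqref{V} to tuples of polynomials, with the same modulus. Special Frobenius lifts which give extra divisibility go back to Dwork \cite{Dw}. The closest work is that of Beukers and Vlasenko \cite[Theorem 7.3]{BV3}. They construct such \emph{excellent} lifts, at odd primes, for one-parameter families with a reflexive polytope whose nonzero lattice points are vertices permuted transitively by the symmetries of the family. They deduce congruences modulo $p^{2s}$ for Laurent coefficients of $1/f$; see also \cite{Fu}. Their conjecture on truncated periods of three such families was proved by Pineda Montoya \cite{PM}, who treats a class of factorial-ratio series and shows by examples that his exponent is sharp. Theorem~\ref{T1} concerns the matrices $\alpha_s$ themselves, needs neither symmetry nor hypergeometric structure, and includes $p=2$.

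Canonical lifts of Calabi--Yau varieties are constructed in \cite{AZ,BT}, and computed modulo $p^2$ for the Dwork family in \cite{Gr}. We claim no comparison between them and $\sigma_c$. Theorem~\ref{T2}(ii) is in the spirit of the obstruction of Dwork and Ogus \cite{DO} for Jacobians. From \cite{BV1,BV3} we borrow the method of Section~\ref{s:lem} and the idea of choosing $\sigma$ so as to cancel a term with a double pole.

Section~\ref{s:lem} contains lemmas on generating series, and Section~\ref{s:T1} proves Theorem~\ref{T1}. In Section~\ref{s:rel} we study linear relations among coefficients of powers of $f$. These give Theorem~\ref{T2} in Section~\ref{s:T2}. Section~\ref{s:T3} proves Theorem~\ref{T3}.

\section{Lemmas on generating series for the powers of $f(x)$}\label{s:lem}

Let $R$ be a $p$-adically complete ring without $p$-torsion, and let $f$ have coefficients in $R$. We work with series $\omega=\sum\omega_{(m,w)}y^mx^w$ over $R$, where $m\ge1$ and $w\in m\Delta^\circ$. Dwork's operator is given by $(\psi\omega)_\nu=\omega_{p\nu}$, and it acts on Laurent polynomials in $x$ by the same rule. Let $\sF_k$ be the module of series with $\psi^s\omega\equiv0\pmod{p^{ks}}$ for all $s$. Put $\theta_0=y\,\partial/\partial y$ and $\theta_i=x_i\,\partial/\partial x_i$. We write $(z)_k=z(z-1)\cdots(z-k+1)$.

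For a Laurent polynomial $c$ supported in $k\Delta^\circ$, let
\[
e_k(c)=\frac{(k-1)!\,y^kc}{(1-yf)^k}=\sum_{m\ge k}(m-1)_{k-1}\,c\,f^{m-k}y^m .
\]
These series form a module $L_k$. Let $\Omega=\Omega_f=\prod_{k\ge1}L_k$ be the module of all infinite sums $\sum_k e_k(c_k)$. It is stable under $\theta_0$, because $\theta_0e_k(c)=ke_k(c)+e_{k+1}(cf)$. Note that
\[
(\beta_m)_{u,v}=e_1(x^u)_{m(1,v)},\qquad B_{(k,u),\nu}=e_k(x^u)_{p\nu}.
\]
For $\delta$ supported in $\Delta$ the binomial theorem gives
\begin{equation}\label{taylor}
\sum_{m\ge1}c\,(f+\delta)^{m-1}y^m=\sum_{r\ge0}\frac1{r!}\,e_{r+1}(c\,\delta^r).
\end{equation}

Let $f'$ be supported in $\Delta$ and satisfy $f'(x^p)\equiv f(x)^p\pmod p$. Put $E=(f(x)^p-f'(x^p))/p$. Objects built from $f'$ carry a prime. The next two lemmas adapt \cite[\S3]{BV1} and \cite[\S\S4--5]{BV3} to the polynomial $1-yf$. We prove them because we need to vary the modules, and to allow $p=2$.

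\begin{lemma}\label{cartier}
With $l=\lceil k/p\rceil$ and $Q_k(z)=\prod_{0<i<k,\ p\nmid i}(z-i)$ one has
\begin{equation}\label{psi}
\psi e_k(c)=p^{l-1}Q_k(p\theta_0)\sum_{r\ge0}\frac{p^r}{r!}\,e'_{l+r}\bigl(\psi(cf^{pl-k}E^r)\bigr).
\end{equation}
Hence $\psi\Omega\subset L_1'+p\Omega'$. If $p$ is odd, then $\psi\Omega\subset L_1'+pL_2'+p^2\Omega'$ and
\begin{equation}\label{psi1}
\psi e_1(c)\equiv e_1'\bigl(\psi(cf^{p-1})\bigr)+p\,e_2'\bigl(\psi(cf^{p-1}E)\bigr)\pmod{p^2\Omega'}.
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $y^m$ on the left of \eqref{psi} is $(pm-1)_{k-1}\psi(cf^{pm-k})$ for $m\ge l$, and $0$ otherwise. Substitute
\[
(pm-1)_{k-1}=p^{l-1}(m-1)_{l-1}Q_k(pm),\qquad f^{pm-k}=f^{pl-k}\bigl(f'(x^p)+pE\bigr)^{m-l}
\]
and expand. The other claims follow because $p^r/r!$ is divisible by $p$ for $r\ge1$, and by $p^2$ when $r\ge2$ and $p$ is odd.
\end{proof}

The coefficients of $y$ and $y^2$ in an element of $\Omega'$ are obtained from its component in $L_1'\oplus L_2'$ by a unitriangular matrix. So $\det B$ is the determinant of the map $L_1\oplus L_2\to L_1'\oplus L_2'$ induced by $\psi$. This map lands in $L_1'\oplus pL_2'$. Therefore $h_2\in\Z[a]$.

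\begin{lemma}\label{split}
Let $k\in\{1,2\}$. Let $f_0,f_1,\dots$ be supported in $\Delta$, with $f_{i+1}(x^p)\equiv f_i^p\pmod p$ and $h_k(f_0)\in R^\times$. Put $U_i=\bigoplus_{l\le k}L_l$ and $U_i^-=\bigoplus_{l\le k}p^{l-1}L_l$, both formed with $f_i$. Let $M_i=U_i\oplus T_i$, where $T_i$ is a module of series divisible by $y^{k+1}$. Assume that $\psi M_i\subset U_{i+1}^-+p^kM_{i+1}$ for all $i$. Then $K_i=M_i\cap\sF_k$ satisfies
\[
M_i=U_i\oplus K_i,\qquad \psi K_i\subset p^kK_{i+1}.
\]
\end{lemma}

\begin{proof}
The map $P:U_i\to U^-_{i+1}$ induced by $\psi$ has determinant $h_k(f_i)\equiv h_k(f_0)^{p^i}\pmod p$, so it is an isomorphism. In particular $p^{k-1}P^{-1}$ is defined on $U_{i+1}$. For $u\in U_i$ and $t\in T_i$ we can write
\[
\psi(u+t)=P(u+\lambda t)+p^k\mu(u+t)
\]
with linear maps $\lambda:T_i\to U_i$ and $\mu:M_i\to T_{i+1}$. Consider the equations
\[
\pi_i=\lambda+p^kP^{-1}\pi_{i+1}\,\mu\,(1-\pi_i),\qquad i\ge0.
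\]
The right side is a $p$-adic contraction of the complete module $\prod_i\operatorname{Hom}(T_i,U_i)$, so there is a solution. The modules $K_i^*=(1-\pi_i)T_i$ then satisfy $M_i=U_i\oplus K_i^*$ and $\psi K_i^*\subset p^kK_{i+1}^*$. In particular $K_i^*\subset K_i$.

It remains to show that $U_i\cap\sF_k=0$. Let $0\ne u\in U_i$, and write $\psi^su=u_s+t_s$ with $u_s\in U_{i+s}$ and $t_s\in T_{i+s}$. Suppose that $t_s\in p^{1+\ord u_s}T_{i+s}$, as is true for $s=0$. The formula for $\psi$ gives $\ord u_{s+1}\le\ord u_s+k-1$ and $t_{s+1}\in p^{k+\ord u_s}T_{i+s+1}$. By induction $\ord u_s\le\ord u+(k-1)s$ for all $s$. The coefficients of $y,\dots,y^k$ in $\psi^su$ determine $u_s$ by an invertible matrix. So they are not all divisible by $p^{ks}$ once $s>\ord u$.
\end{proof}

Now suppose that $p$ is odd, that $R$ has a Frobenius endomorphism $\sigma$, and that $h_1(f)\in R^\times$. Take $f'=f^\sigma$. Lemma~\ref{split} with $k=1$ gives $\Omega=L_1\oplus K$, where $K=\Omega\cap\sF_1$ and $\psi K\subset pK'$. For $c$ supported in $J_2$, let $\eta(c)$ be the unique element of $K\cap(e_2(c)+L_1)$. The $\eta(c)$ form a direct summand $V$ of $K$. By uniqueness, $\eta'(x^w)=\sigma(\eta(x^w))$. We identify $c$ with the row vector of its coefficients, and we write $B_{kl}$ for the blocks of $B$.

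\begin{lemma}\label{H}
In this situation $\psi K\subset pV'+p^2K'$, and
\[
\psi\eta(c)\equiv p\,\eta'(cH)\pmod{p^2K'},\qquad\text{where}\quad H=p^{-1}\bigl(B_{22}-B_{21}B_{11}^{-1}B_{12}\bigr).
\]
The matrix $H$ has entries in $R$, and $\det H=h_2/h_1$.
\end{lemma}

\begin{proof}
We have $L_1'+pL_2'+p^2\Omega'=L_1'\oplus(pV'+p^2K')$, which gives the first claim. Write $\eta(c)=e_2(c)-e_1(b)$. Since $\psi\eta(c)\equiv0\pmod p$, we have $b\equiv b_0\pmod p$, where $b_0=cB_{21}B_{11}^{-1}$. The series $\psi(e_2(c)-e_1(b_0))$ has no term in $y^1$, so its $L_2'$-component is $e_2'(p\,cH)$. This component lies in $pL_2'$, so $H$ is integral. The $L'_2$-component of $\psi e_1(b-b_0)$ is divisible by $p^2$. This proves the congruence. The determinant is that of a Schur complement.
\end{proof}

The last lemma uses a convexity argument of the kind found in \cite{Wan,AS}. Let $C\subset\R^{n+1}$ be the cone over $\{1\}\times\Delta$. A regular triangulation of $\Delta$ is given by a convex, positively homogeneous function $\rho$ on $C$ whose domains of linearity are the cones over the simplices. For $\nu\in C$ let $C_\nu$ be the smallest of these cones and their faces containing $\nu$. The \emph{coordinates} of $\nu$ are taken with respect to the generators $(1,j)$ of $C_\nu$.

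\begin{lemma}\label{generic}
Fix a regular triangulation with vertex set $A$, and give $a_j$ the weight $\rho_j=\rho(1,j)$. The part of lowest weight in $h_1$ is $\prod_{v\in J}a_v^{p-1}$. Suppose that $(p-1)\nu$ has integer coordinates for every $\nu\in I$. Then the part of lowest weight in $h_2$ is a single monomial of weight $(p-1)\sum_{\nu\in I}\rho(\nu)$, with coefficient prime to $p$.
\end{lemma}

\begin{proof}
A monomial $a^k$ of $B_{\mu,\nu}$ satisfies $\mu+\sum k_j(1,j)=p\nu$. So its weight is at least $p\rho(\nu)-\rho(\mu)$. Equality holds exactly when $\mu$ and all $(1,j)$ with $k_j>0$ lie in $C_\nu$. Keep only these terms. The resulting matrix is block triangular with respect to inclusion of cones. This proves the claim on $h_1$. In a diagonal block we have $C_\mu=C_\nu$, and by our hypothesis a nonzero entry requires the coordinates of $\mu$ and $\nu$ to agree modulo $\Z$.

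If $C_\nu$ is the ray through $(1,v)$, the block is indexed by $(1,v)$ and $(2,2v)$. Its coefficients form the matrix $\left(\begin{smallmatrix}1&1\\p-1&2p-1\end{smallmatrix}\right)$, of determinant $p$.

Otherwise $\nu\in\{2\}\times J_2$. If some coordinate of $\nu$ is at least $1$, then subtracting that generator leaves a point of $\{1\}\times A$, so $\nu$ is a sum of two distinct generators. In all cases, therefore, the coordinates of $\nu$ lie in $(0,1]$. The same is true for $\mu$, so $\mu=\nu$. The diagonal entry has coefficient $(2p-1)!/\prod k_j!$ with all $k_j<p$, which is divisible by $p$ exactly once. The product of all the blocks is thus divisible by exactly $p^{g_2}$.
\end{proof}

\begin{remark}\label{star}\upshape
A small generic rational perturbation of the heights $\rho_j=|j|^2$ gives a regular triangulation with vertex set $A$. So $h_1\not\equiv0$ for all $p$, and $h_2\not\equiv0$ whenever $p-1$ is a multiple of the denominators of the coordinates. For a unimodular triangulation there are no denominators.

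Let $\Delta$ be of Calabi--Yau type. Take $\rho_0=0$, and for $j\ne0$ take a small generic rational perturbation of $\rho_j=N+|j|^2$, with $N$ large. Each $j\ne0$ lies on the boundary. So a convex combination of points of $A$ equal to $j/2$ puts mass at most $1/2$ on $0$, and in the case of equality the other points have mean $j$. For large $N$ the unique combination of least weight is therefore $\frac12(0+j)$. Thus $[0,j]$ is an edge of the triangulation and $\rho(2,j)=\rho_j$. As $J_2=A$, Lemma~\ref{generic} shows that $h_1h_2\not\equiv0$ for every $p$.
\end{remark}

\section{Proof of Theorem \ref{T1}}\label{s:T1}

In this section $\Delta$ is of Calabi--Yau type, and $R$ is any $p$-adically complete ring without $p$-torsion.

\begin{proposition}\label{sharp}
Suppose that $h_1(f),h_2(f)\in R^\times$. There is a unique pair $(F,f^\sharp)$, with $F\in R$ and $f^\sharp$ supported in $\Delta$, such that
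\begin{equation}\label{exc}
\psi\Bigl(\frac y{1-yf}\Bigr)-F\,\frac y{1-yf^\sharp}\in p^2\sF_2 .
\end{equation}
It satisfies $F\equiv\alpha_1$ and $f^\sharp\equiv\psi(f^{2p-1})/\alpha_1$ modulo $p^2$.
\end{proposition}

\begin{proof}
\emph{A first approximation.} Since $J=\{0\}$, we have $\psi(f^{p-1})=\alpha_1$. The polynomial $f'=\psi(f^{2p-1})/\alpha_1$ is supported in $J_2=A$ and is congruent to $\sum a_j^px^j$ modulo $p$. With this choice
\begin{equation}\label{G0}
\psi(f^{p-1}E)=0 .
\end{equation}
Iterating the construction gives a sequence $f_0=f,\ f_1=f',\ f_2,\dots$. In the universal case $f\mapsto f'$ defines a Frobenius endomorphism, which takes $E$ to $E'$. By specialization, $E^p\equiv E'(x^p)\pmod p$ over any $R$.

We construct modules $M_i\supset\Omega_{f_i}$ as in Lemma~\ref{split} with $k=2$. Writing $M,M'$ for two consecutive ones, we need
\begin{equation}\label{need}
\psi M\subset L_1'+pL_2'+p^2M',\qquad \psi e_1(1)\in\alpha_1e_1'(1)+p^2M' .
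\end{equation}
For odd $p$ take $M=\Omega$ and use Lemma~\ref{cartier} and \eqref{G0}.

\emph{The prime $2$.} Here take $M=\Omega+R\xi$, where
\[
\xi=\sum_{r\ge2\text{ even}}\frac{2^{r-2}}{r!}\,e_{r+1}(E^{r/2}).
\]
This series has coefficients in $R$ and is divisible by $y^3$. We use \eqref{psi}, together with the facts that $Q_k(2\theta_0)\equiv1\pmod2$ and that $\ord_2(2^r/r!)$ is the sum of the binary digits of $r$. For $k\ge3$ we get $\psi e_k(c)\in2L_2'+4\Omega'$. For $k\le2$ put $b=cf^{2-k}$, so that $\psi(b)$ is a constant. The terms with $r\le1$ lie in $L_1'+2L_2'+4\Omega'$, and those with odd $r\ge3$ lie in $4\Omega'$. For even $r\ge2$ we have $\psi(bE^r)\equiv\psi(b)(E')^{r/2}\pmod2$. So these terms add up to $4\psi(b)\xi'$ modulo $4\Omega'$. In view of \eqref{G0}, the inclusions \eqref{need} will follow once we show that $\psi\xi\in4\Omega'$.

The $r$th term of $\xi$ is mapped to
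\[
\frac{2^{\,r-2+r/2}}{r!}\,Q_{r+1}(2\theta_0)\sum_{i\ge0}\frac{2^i}{i!}\,e'_{r/2+1+i}\bigl(\psi(fE^{r/2+i})\bigr).
\]
The scalar in front is $1$ for $r=2$, is $2/3$ for $r=4$, and is divisible by $4$ for $r\ge6$. By \eqref{G0} we have $\psi(fE)=0$, and hence $\psi(fE^d)\equiv0\pmod 2$ for all odd $d$. So each of the terms $r=2$ and $r=4$ contributes $2e_3'(\psi(fE^2))$ modulo $4\Omega'$. Their sum lies in $4\Omega'$, as required.

\emph{The correction.} Let $p$ be arbitrary again. By Lemma~\ref{split} there is a projection $\Pi:M_1\to L_1'\oplus L_2'$ with kernel $M_1\cap\sF_2$. Write $\psi e_1(1)=\alpha_1e_1'(1)+p^2\omega$ with $\omega\in M_1$. The coefficients of $y$ and $y^2$ show that any solution of \eqref{exc} has the form $F=\alpha_1+p^2\eps$, $f^\sharp=f'+p^2\delta$. By \eqref{taylor}, the left side of \eqref{exc} is then $p^2$ times
\[
\omega-\eps\,e_1'(1)-F\bigl(e_2'(\delta)+p\,\Xi(\delta)\bigr),\qquad \Xi(\delta)=\sum_{r\ge2}\frac{p^{2r-3}}{r!}\,e'_{r+1}(\delta^r)\in\Omega' .
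\]
So \eqref{exc} is equivalent to
\[
\eps\,e_1'(1)+\alpha_1e_2'(\delta)=\Pi\omega-p\bigl(p\,\eps\,e_2'(\delta)+(\alpha_1+p^2\eps)\,\Pi\,\Xi(\delta)\bigr).
\]
As $J_2=A$, the left side is an isomorphism from the module of pairs $(\eps,\delta)$ onto $L_1'\oplus L_2'$. The right side is a $p$-adic contraction. Hence there is exactly one solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Remark~\ref{star} gives $h_1h_2\not\equiv0$. Apply the proposition over $R_\Delta$. Frobenius endomorphisms $\sigma$ of $R_\Delta$ correspond bijectively to polynomials $f^\sigma\equiv\sum a_j^px^j\pmod p$ supported in $\Delta$. For $f^{\sigma_c}=f^\sharp$, the relation \eqref{exc} is the same as \eqref{main}. Taking $w=0$ gives $F=F_{\sigma_c}$, and gives \eqref{BV} and \eqref{V} modulo $p^{2s}$.
\end{proof}

\section{Linear relations among the coefficients of powers of $f(x)$}\label{s:rel}

In this section and the next, the $a_j$ are independent variables and $A$ generates $\Z^n$. ``Large $p$'' refers to a bound depending only on $\Delta$. Since $0\in\Delta^\circ$, we can fix positive integers $n_j$, $j\in A\setminus\{0\}$, with $\sum n_jj=0$.

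For $v\in J$ and $c\in\Q[a][x^{\pm1}]$ put
\[
\Phi_v(c;z)=\sum_{r\ge0}\binom{z-2}{r}a_v^{-2-r}\,[x^0]\,cx^{-2v}(fx^{-v}-a_v)^r .
\]
This is a Laurent series in $1/a_v$, and the coefficient of each monomial in $a$ lies in $\Q[z]$. For integers $m\ge2$ we have $a_v^m\Phi_v(c;m)=[x^{mv}]\,cf^{m-2}$. Series of this kind are the $\Gamma$-series of \cite{GKZ}.

\begin{lemma}\label{char0}
Let $c\in\Q[a][x^{\pm1}]$ be supported in $J_2$.
\begin{itemize}
\item[(i)] If $\Phi_v(c;0)=0$, there is $b\in\Q(a)[x^{\pm1}]$ such that $(m-1)\,[x^{mv}]\,cf^{m-2}=m\,[x^{mv}]\,bf^{m-1}$ for all $m\ge2$.
\item[(ii)] If $\Phi_0(c;z)\equiv0\pmod{z^2}$, then $c$ is a $\Q(a)$-linear combination of the $x^u\theta_if$ with $u\in J$ and $1\le i\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
After a translation we may take $v=0$. Let $d=1$ in case (i) and $d=2$ in case (ii). Write $X^{(k,w)}=y^kx^w$. The operators $D_i=\theta_i+\theta_i(yf)$, $0\le i\le n$, act on $\sL=\Q[a][y^{\pm1},x^{\pm1}]$ and commute with each other. Let $\mathfrak a=(D_0^d,D_1,\dots,D_n)\subset\Q[D_0,\dots,D_n]$. Define a $\Q[a]$-linear map on $\sL$ by
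\[
\Psi(y^kx^w)=\frac{\Gamma(z)}{\Gamma(z-k+1)}\;a_0^{-k}\,[x^0]\,x^w(f/a_0)^{z-k},
\]
expanded in powers of $1/a_0$. Then
\[
\Psi(y^2c)=(z-1)\Phi_0(c;z),\qquad \Psi D_0=z\Psi,\qquad \Psi D_i=0\quad(i\ge1).
\]

\emph{Step 1: $y^2c\in\mathfrak a\sL$.} Give $a^eX^\mu$ the degree $\chi=\mu-\sum e_j(1,j)$. Identify the component of degree $\chi$ with $\Q[t_j:j\in A]$ by sending $a^eX^\mu$ to $\prod_j(t_j)_{e_j}$. Since $(t)_{e+1}=(t-e)(t)_e$, the operator $D_i$ becomes multiplication by the $i$th coordinate $\ell_i(t)$ of $\ell(t)=\chi+\sum t_j(1,j)$.

Consider the element corresponding to a polynomial $P$. Its image under $\Psi$ involves only monomials $a^k$ with $\ell(k)=0$ and $k_j\ge0$ for $j\ne0$. The multinomial expansion shows that the coefficient of $a^k$ is
\[
\frac{\Gamma(z)}{\Gamma(z+k_0+1)}\cdot\frac{P(k+z\mathbf 1_0)}{\prod_{j\ne0}k_j!},
\]
where $\mathbf 1_0$ is the unit vector at $0\in A$. Different $\chi$ give different monomials, so each component of $y^2c$ has image divisible by $z^d$. For $k_0<0$ the first factor is a polynomial in $z$ which is nonzero at $0$. The points $k$ as above with $k_0<0$ are Zariski dense in $\{\ell=0\}$. Indeed, this affine space has an integer point because $A$ generates $\Z^n$, and the relation $\sum n_jj=0$ shows that the sign conditions allow an open cone of directions. Hence the restriction of $P$ to $\{\ell_1=\dots=\ell_n=0\}$ is divisible by $\ell_0^d$. This proves Step 1.

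\emph{Step 2: $y^2c\in\mathfrak aS$, where $S=\Q(a)[C\cap\Z^{n+1}]$.} Let $\lambda$ run over the primitive linear forms which define the facets of $C$ and are nonnegative on $C$. We have
\[
(\lambda(D)-\lambda(\mu))X^\mu=\sum_j\lambda(1,j)\,a_jX^{\mu+(1,j)}.
\]
On the right the value of $\lambda$ has increased, and no facet form has decreased. So for large $N$ the operator $q=\prod_\lambda\prod_{i=1}^N(\lambda(D)+i)$ maps any given finite subset of $\sL$ into $S$. By Step 1, $q(y^2c)\in\mathfrak aS$. The polynomial $q$ has nonzero constant term, so it is invertible modulo $\mathfrak a$. As $y^2c\in S$, Step 2 follows.

\emph{Step 3.} Grade $S$ by the power of $y$. By theorems of Hochster, Danilov and Stanley \cite[Theorem 6.3.5]{BH}, the ring $S$ is Cohen--Macaulay, and the ideal $S^\circ$ spanned by the interior monomials is its canonical module. So a homogeneous system of parameters is a regular sequence on both $S$ and $S^\circ$. The generic $f$ is nondegenerate \cite{Kou}: its restriction to any face of $\Delta$ has no singular zero in the torus. This means that $(yf)^d,y\theta_1f,\dots,y\theta_nf$ is a system of parameters. These are the leading parts of the generators of $\mathfrak a$. By Step 2,
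\begin{equation}\label{rep}
y^2c=D_0^db_0+\sum_{i\ge1}D_ib_i,\qquad b_i\in S .
\end{equation}
If terms of degree greater than $2$ occur on the right, their top parts form a Koszul relation. Since the $D_i$ commute, we can subtract the corresponding relation among the generators of $\mathfrak a$ and lower the degree. So we may assume that $\deg b_0\le2-d$ and $\deg b_i\le1$ for $i\ge1$.

In case (i) write $b_0=b_{00}+yb$. Applying $\Psi$ gives $(z-1)\Phi_0(c;z)=b_{00}\,z\Psi(1)+z\Psi(yb)$. At $z=0$ the series $z\Psi(1)$ equals $1$, so $b_{00}=0$. Now put $z=m$.

In case (ii), $b_0$ is a scalar. The coefficient of $y^1x^0$ in \eqref{rep} gives $b_0a_0=0$. The part of degree $2$ then shows that $y^2c\in\mathfrak bS$, where $\mathfrak b=(y\theta_1f,\dots,y\theta_nf)$. As $y\in S^\circ$, we get $y^3c\in\mathfrak bS^\circ$. The sequence $y\theta_1f,\dots,y\theta_nf,y$ is also a system of parameters. Indeed, $y$ vanishes only on the strata of proper faces. Such a face lies in a hyperplane which misses $0$, so the restriction of $f$ to it is a linear combination of the restrictions of the $\theta_if$, and nondegeneracy applies. Hence $y$ is a nonzerodivisor on $S^\circ/\mathfrak bS^\circ$. So $y^2c\in\mathfrak bS^\circ$, which is the claim.
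\end{proof}

We now work over $\sO$, whose residue field is $\F_p(a)$, with $p$ odd. Let $\sW$ be the $\F_p(a)$-span of the $x^u\theta_if$, for $u\in J$ and $1\le i\le n$. A superscript $(p)$ raises the entries of a matrix to the $p$th power. For a subspace, it denotes the span of the vectors obtained in this way. Define $g_2\times g$ matrices over $\F_p(a)$ by
\[
(\eps_s)_{w,v}=p^{-s}\,\eta(x^w)_{p^s(1,v)}\bmod p,\qquad s\ge0 .
\]
They do not depend on $\sigma$. Lemma~\ref{H} gives $\eps_{s+1}=H\eps_s^{(p)}$.

\begin{proposition}\label{detect}
Let $p$ be large, and let $c\in\F_p(a)[x^{\pm1}]$ be supported in $J_2$. Then $c\in\sW$ in each of the following cases:
\begin{itemize}
\item[(a)] $[x^0]\,cf^{m-2}=0$ for $2\le m\le p$;
\item[(b)] $h_2\not\equiv0\pmod p$, and $c\,\eps_s=0$ for all sufficiently large $s$.
\end{itemize}
The same holds with $f^\sigma$, $\eps_s^{(p)}$, $\sW^{(p)}$ in place of $f$, $\eps_s$, $\sW$.
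\end{proposition}

\begin{proof}
The last sentence follows from the rest, since kernels commute with the field embedding given by Frobenius.

(a) Over $\Q(a)$, the equations $[x^0]\,cf^{m-2}=0$ for all $m\ge2$ imply $\Phi_0(c;z)=0$ after clearing denominators. So Lemma~\ref{char0}(ii) applies to their solutions. Finitely many of these equations imply all the others. For large $p$ this finite system keeps its rank modulo $p$, and a basis of its solutions reduces to a basis contained in $\sW$.

(b) The main point is to bound the degree of $c$ independently of $p$. Let $\Lambda_s$ be the span of the columns of all $\eps_t$ with $t\ge s$. Then $\Lambda_{s+1}=H\Lambda_s^{(p)}$ is contained in $\Lambda_s$, and it has the same dimension because $H$ is invertible. So all the $\Lambda_s$ are equal. Thus $c$ lies in the space $N$ of row vectors killed by every $\eps_s$, $s\ge0$, and $NH=N^{(p)}$.

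Let $r=\dim N>0$. Normalize the Pl\"ucker vector $P$ of $N$ to have coprime entries in $\F_p[a]$, and let $d$ be their largest degree. The entries of $h_1H$ are homogeneous polynomials of degree $(g+2)(p-1)$. The vector $P\cdot\bigwedge^r(h_1H)$ is a nonzero multiple of the primitive vector $P^{(p)}$, so it is a polynomial multiple. Hence $pd\le d+r(g+2)(p-1)$. Therefore $N$ is spanned by polynomial vectors of degree at most $d_0=g_2(g+2)$. It suffices to treat such a vector $c$.

Let $\sP$ be the lattice of elements of $\Z[a][x^{\pm1}]$ which are supported in $J_2$ and have degree at most $d_0$ in $a$. It has finite rank. Put
\[
\sP_1=\{c\in\sP:\Phi_v(c;0)=0\text{ for all }v\in J\},\qquad \sP_2=\{c\in\sP_1:\partial_z\Phi_0(c;0)=0\}.
\]
These conditions need only be tested on the coefficients of a fixed finite set of monomials in $a$. For large $p$ the following statements hold.
\begin{itemize}
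\item These coefficients of $\Phi_v(c;z)$ lie in $\Z_{(p)}[z]$ for $c\in\sP$. An element of $\sP$ (of $\sP_1$) which passes the first (the second) test modulo $p$ is congruent to an element of $\sP_1$ (of $\sP_2$).
\item For $c\in\sP_1$ we have $e_2(c)_{m(1,v)}\in m\sO$ for all $m\geq2$ and $v\in J$.
\item The reduction of $\sP_2$ lies in $\sW$.
\end{itemize}
The last two statements come from Lemma~\ref{char0} applied to bases of $\sP_1$ and $\sP_2$.

Lift $c$ to $\sP$ and write $\eta(c)=e_2(c)-e_1(b)$. The equation $c\,\eps_0=0$ says that $b\equiv0\pmod p$. Since $\eta(c)\in\sF_1$, the coefficient at $p(1,v)$ gives $\Phi_v(c;p)\equiv0\pmod p$ for all $v$. So we may choose the lift in $\sP_1$. For this lift, the coefficients at the points $p^2(1,v)$ give $b\,\alpha_2\equiv0\pmod{p^2}$. Hence $b\equiv0\pmod{p^2}$. Now $c\,\eps_1=0$ gives $\Phi_0(c;p)\equiv0\pmod{p^2}$. As $\Phi_0(c;0)=0$, the lift passes the second test modulo $p$. Therefore $c\in\sW$.
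\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s:T2}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Take $f'=f^\sigma$. Put $G_u=\psi(x^uf^{p-1}E)$ for $u\in J$, and let $G$ be the matrix with rows $G_u$. By \eqref{psi1},
\begin{equation}\label{first}
(\beta_{mp})_{u,v}\equiv\bigl(\alpha_1\sigma(\beta_m)\bigr)_{u,v}+p\,(m-1)\,[x^{mv}]\,G_u(f^\sigma)^{m-2}\pmod{p^2}.
\end{equation}
Decompose \eqref{psi1} according to $\Omega'=L_1'\oplus K'$. This gives a matrix $F$ with
\[
\psi e_1(x^u)\equiv\sum_vF_{u,v}\,e_1'(x^v)+p\,\eta'(G_u)\pmod{p^2K'}.
\]
The coefficients at $p^{s-1}(1,v)$ show that $F=F_\sigma$ and that
\begin{equation}\label{error}
\alpha_s-F_\sigma\,\sigma(\alpha_{s-1})\equiv p^s\,G\,\eps_{s-1}^{(p)}\pmod{p^{s+1}}.
\end{equation}
In particular $\kappa_\sigma(s)=s$ whenever $G\eps_{s-1}^{(p)}\ne0$.

Suppose that the first assertion of (ii) fails. The case $m=1$ gives $F_\sigma\equiv\alpha_1\pmod{p^2}$. By \eqref{first}, part (a) of Proposition~\ref{detect} then applies to each $G_u$. If the second assertion fails, part (b) applies by \eqref{error}. In both cases
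\begin{equation}\label{GW}
G_u\bmod p\ \in\ \sW^{(p)}\qquad\text{for all }u\in J .
\end{equation}
We show that this is impossible.

\emph{The case $g=1$.} Elements of $\sW^{(p)}$ are supported in $A$. Choose $w\in J_2\setminus A$. Since $pG_0=\psi(f^{2p-1})-\alpha_1f^\sigma$, we have
\[
[x^w]G_0=\sum_k\frac{(2p-1)!}{p\prod k_j!}\,a^k,\qquad\text{summed over }k\ge0\text{ with }\sum k_j(1,j)=(2p-1,pw).
\]
The sum is not empty for large $p$. To see this, write the interior point $(2,w)$ as $\sum\lambda_j(1,j)$ with all $\lambda_j>0$. The integers $\lfloor p\lambda_j\rfloor$ can be corrected by bounded amounts to give a solution, because the $(1,j)$ generate $\Z^{n+1}$. Moreover every $k_j$ is less than $p$. Otherwise $p(w-j)\in(p-1)\Delta$, so that $w-j\in J=\{0\}$ and $w\in A$. Thus all the coefficients in the sum are prime to $p$. This contradicts \eqref{GW}.

\emph{The case $g\ge2$.} Choose $u\in J\setminus\{0\}$. For $v\in J$ put $P_v=\psi(x^vf^{p-1})$, and let
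\[
\Theta=P_0G_u-P_uG_0\bmod p .
\]
Replacing $f^\sigma$ by $f^\sigma+p\delta$ replaces each $G_v$ by $G_v-P_v\delta$. So $\Theta$ does not depend on $\sigma$. We may compute it with $\sigma(a_j)=a_j^p$, and in particular $\Theta\in\F_p[a][x^{\pm1}]$.

We have $(\theta_if^\sigma)(x^p)\equiv(\theta_if)^p\pmod p$. By \eqref{GW}, there is therefore a nonzero $d\in\F_p[a]$ such that $d(a)\,\Theta(a;x^p)$ vanishes on the variety $Z=\{(a,x):\theta_1f=\dots=\theta_nf=0\}$. This variety is a vector bundle over the torus, so it is irreducible. It contains the point with $a_0=1$, $a_j=n_j$ and $x=(1,\dots,1)$. The Hessian there is the positive definite matrix $\sum n_j\,j\,j^{\mathsf T}$, which is invertible modulo large $p$. So $Z$ dominates the space of coefficients $a$, and $d$ does not vanish identically on $Z$. It follows that $\Theta(a;1,\dots,1)=0$ whenever $\sum a_jj=0$.

Apply this to $f=1-t\gamma$ over $\F_p[t]$, where $\gamma=\sum n_jx^j$. Put $c_i(v)=[x^0]\,x^v\gamma^i\in\Z$. The set $A\setminus\{0\}$ generates $\Z^n$ as a monoid, so there is a least $r$ with $c_r(u)\neq0$, and $r\ge1$. Modulo $(p,t^p)$ we have $f^{p-1}\equiv1/f$ and $E\equiv\log f$. For large $p$ and $i\le r$, no nonzero exponent of $x^v\gamma^i$ is divisible by $p$. Hence at $x=(1,\dots,1)$ we have, modulo $(p,t^{r+1})$,
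\[
P_v\equiv\sum_{i\ge0}c_i(v)\,t^i,\qquad G_v\equiv-\sum_{i\ge1}\Bigl(1+\frac12+\dots+\frac1i\Bigr)c_i(v)\,t^i .
\]
So $\Theta\equiv-(1+\frac12+\dots+\frac1r)\,c_r(u)\,t^r$. This is nonzero for large $p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
For $\tau\in(1+p\sO)^n$ let $\sigma_\tau$ be the Frobenius endomorphism with $f^{\sigma_\tau}(x)=f^{\sigma_c}(\tau x)$. Scaling $x$ does not change constant terms, so $\sigma_\tau(\alpha_s)=\sigma_c(\alpha_s)$.

\emph{Lifts not of the form $\sigma_\tau$.} Write $f^\sigma=f^{\sigma_\tau}+p^e\delta$ with $e\ge1$. If $\delta\bmod p$ lies in $\sW^{(p)}$, which is now the span of the $\theta_if^\sigma$, we can increase $e$ by changing $\tau$ by a multiple of $p^e$. If this process never stopped, its limit would give $\sigma=\sigma_\tau$. So we may assume that $\delta\bmod p\notin\sW^{(p)}$. Take $f'=f^{\sigma_\tau}$. By \eqref{taylor},
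\[
\sigma(e_1(1))\equiv\lambda\,e_1'(1)+p^e\eta'(\delta)\pmod{p^{e+1}K'}
\]
with $\lambda\in1+p\sO$. Compare the coefficients at $(p^{s-1},0)$ and use Theorem~\ref{T1}. For $s\ge e$ we obtain
\[
\alpha_s-F\lambda^{-1}\sigma(\alpha_{s-1})\equiv-F\lambda^{-1}p^{s+e-1}\,\delta\,\eps_{s-1}^{(p)}\pmod{p^{s+e}} .
\]
By Proposition~\ref{detect}(b) the right side is nonzero for infinitely many $s$. For these $s$ we have $\kappa_\sigma(s)=s+e-1$.

\emph{The lifts $\sigma_\tau$.} It remains to prove that $\kappa_{\sigma_c}(s)\le2s$. Take $\rho$ from the second part of Remark~\ref{star}, scaled so that it is integral on lattice points. Consider the nonempty sequences in $A\setminus\{0\}$ with sum $0$. Let $d$ be their least total weight, and let $n_*$ be the number of sequences attaining it. If $N$ is large, these all have the same length $r\ge2$.

Specialize $a_j$ to $t^{\rho_j}$. By Lemma~\ref{generic} this maps $R_\Delta$ to the $p$-adic completion $\mathscr E$ of $\Z_p[[t]][1/t]$. We claim that the image $f^\sharp$ of $f^{\sigma_c}$ satisfies
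\begin{equation}\label{weights}
[x^j]f^\sharp\in t^{p\rho_j}\Z_p[[t]] .
\end{equation}
Call a series or polynomial in $y,x$ \emph{$i$-admissible} if its coefficient at each $\nu\in C$ lies in $t^{p^i\rho(\nu)}\Z_p[[t]]$. By convexity, products of $i$-admissible elements are $i$-admissible. The operator $\psi$ raises $i$ by one, and the substitution $(y,x)\mapsto(y^p,x^p)$ lowers it by one. Recall that $\rho(1,0)=0$ and $\rho(2,j)=\rho(1,j)$. It follows by induction, for the sequence $f_i$ of Section~\ref{s:T1}, that $yf_i$ is $i$-admissible and that $\alpha_1(f_i)\equiv1\pmod{(p,t)}$. Hence $y^pE$, formed with $f_i$, is $i$-admissible too.

Let $M_i$ be the $\Z_p[[t]]$-module of sums $\sum e_k(c_k)\in\Omega_{f_i}$ in which every $y^kc_k$ is $i$-admissible. By \eqref{psi}, the inclusions \eqref{need} hold for these modules and the admissible parts of $L_1$ and $L_2$. In the bases $t^{p^i\rho(k,w)}e_k(x^w)$, the map $P$ in the proof of Lemma~\ref{split} has determinant
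\[
h_2(f_i)\,t^{-p^i(p-1)\sum_{\nu\in I}\rho(\nu)}.
\]
By Lemma~\ref{generic} this is a unit of $\Z_p[[t]]$. Also, $y^2\delta$ is admissible if and only if $y\delta$ is. So both contractions, in Lemma~\ref{split} and in Proposition~\ref{sharp}, can be carried out over $\Z_p[[t]]$. They produce a solution of \eqref{exc} satisfying \eqref{weights}. By uniqueness over $\mathscr E$, it is the specialization of the universal solution. This proves the claim.

Let $b=[x^0]f^\sharp\in1+p\Z_p[[t]]$. Modulo $t^{d+1}$ we now have
\[
\alpha_s\equiv1+n_*\binom{p^s-1}{r}t^d,\qquad \sigma_c(\alpha_{s-1})\equiv b^{\,p^{s-1}-1}.
\]
For $u\in\Z_p[[t]]^\times$ put $\ell(u)=[t^d]\log(u/u(0))$. For $p>d$ this is a homomorphism which sends $1+p^k\Z_p[[t]]$ into $p^k\Z_p$. We get
\[
\ell\bigl(\alpha_s/\sigma_c(\alpha_{s-1})\bigr)=Y(p^s),\qquad Y(z)=n_*\binom{z-1}{r}-\Bigl(\frac zp-1\Bigr)\ell(b).
\]
By Theorem~\ref{T1}, $Y(p^{s+1})\equiv Y(p^s)\pmod{p^{2s}}$ for all $s$. So $Y$ has no linear term. Its quadratic coefficient is $\pm n_*\sum_{1\le i<i'\le r}1/(ii')$. For large $p$ this is a unit, and the higher coefficients are $p$-integral. Hence $Y(p^{s+1})-Y(p^s)$ has order exactly $2s$. Since $R_\Delta\cap p^k\sO=p^kR_\Delta$, we conclude that $\kappa_{\sigma_c}(s)\le2s$.
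\end{proof}

\section{Congruences for matrix-valued lifts}\label{s:T3}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $R=W(\Bbbk)$, and let $f$ be any lift of $\bar f$ supported in $\Delta$. We use the notation of Lemma~\ref{H}. The semilinear operator $U=\sigma^{-1}\psi$ acts on $\Omega=L_1\oplus K$. It is bijective on $\Omega/K$, and on $K$ it has the form $p\phi$ with $\phi K\subset V+pK$.

Write $U|_{L_1}=U_1+U_2$, with values in $L_1$ and $K$ respectively. The equation $\lambda=(U_2+U\lambda)U_1^{-1}$ for $\lambda:L_1\to K$ has a solution, since its right side is a contraction. The graph $Z$ of $\lambda$ satisfies $\Omega=Z\oplus K$ and $UZ=Z$. Let $\Pi:\Omega\to K$ be the projection along $Z$. We have $Z=UZ\subset L_1\oplus(pV+p^2K)$. Therefore
\[
\Pi L_1\subset pV+p^2K,\qquad \Pi e_2(c)\equiv\eta(c)\pmod{pK}.
\]

On $K/p^iK$ the image of $\phi^i$ has finite length, so Fitting's lemma applies. Passing to the limit gives a $\phi$-stable decomposition $K=K^{\rm ur}\oplus K^{\rm nil}$. Modulo $p$, the map $\phi$ is bijective on the first summand and nilpotent on the second. Since $\phi K\subset V+pK$, we have $K^{\rm ur}\subset V+pK$. Also, $\phi$ maps $K^{\rm nil}/p$ into the nilpotent part of $V/p$. That part has dimension at most $g_2$, and by Lemma~\ref{H} it is zero if $h_2(\bar f)\ne0$. Hence
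\begin{equation}\label{nil}
\phi^rK^{\rm nil}\subset pK^{\rm nil}.
\end{equation}

Let $\mathbf x$ be the column $(x^u)_{u\in J}$. For $\mathbf f=f\cdot\mathrm{Id}+p\delta$ we have, as in \eqref{taylor},
\[
\omega_\delta:=\sum_{m\ge1}\mathbf f^{\,m-1}\mathbf x\,y^m=\sum_{i\ge0}\frac{p^i}{i!}\,e_{i+1}(\delta^i\mathbf x)\in\Omega^g .
\]
The coefficient of $\omega_\delta$ at $p^s(1,v)$ is the $v$th column of $\alpha_s(\mathbf f)$. We can write
\[
p^{-1}\Pi\,\omega_\delta=\zeta+\eta(\delta\mathbf x)+p\,\Xi(\delta),
\]
where $\zeta\in V^g$ is fixed, and where $\Xi$ takes values in $K^g$ and preserves congruences modulo powers of $p$. Since $J_2=J+A$, the map $\delta\mapsto\eta(\delta\mathbf x)$ is onto $V^g$. First choose $\delta$ so that the right side lies in $pK^g$. Then correct $\delta$ successively by multiples of $p,p^2,\dots$ so as to remove the component in $K^{\rm ur}$. In the limit
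\[
\omega_\delta=z+p^2\nu,\qquad z\in Z^g,\quad\nu\in(K^{\rm nil})^g .
\]
Since $z\equiv e_1(\mathbf x)\pmod p$, the entries of $z$ form a basis of $Z$. So $Uz=\Lambda z$ with $\Lambda$ invertible, and
\[
\psi\omega_\delta-\sigma(\Lambda)\,\sigma(\omega_\delta)\in p^2\sigma(K^{\rm nil})^g .
\]
Apply $\psi^{s-1}$, use \eqref{nil}, and read off the coefficients of $y$. This gives
\[
\alpha_s(\mathbf f)\equiv\sigma(\Lambda)\,\sigma\bigl(\alpha_{s-1}(\mathbf f)\bigr)\pmod{p^{\,s+1+\lfloor(s-1)/r\rfloor}} .
\]
The exponent equals $s+\lceil s/r\rceil$. By induction all the $\alpha_s(\mathbf f)$ are invertible, and the theorem follows.
\end{proof}

\end{document}
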